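\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\Gamma\backslash G}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[M\"obius disjointness for unipotent translations]{A short proof of M\"obius disjointness for unipotent translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peckner's theorem that the M\"obius function is disjoint from every Ad-unipotent translation on a finite-volume quotient $\X$ of a connected Lie group. We do not classify the joinings generated by the sequences $(xu^{pn},xu^{qn})$. We only determine their limit as $p/q$ varies, starting from the theorem of Mozes and Shah. Commensurators, arithmeticity, Fourier analysis and induction on the nilpotency class all drop out of the argument.
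\end{abstract}

\maketitle

\section{Introduction}

The M\"obius function $\mu(n)$ equals $(-1)^{r}$ when $n$ is a product of $r\geq 0$ distinct primes, and vanishes otherwise. By the prime number theorem in arithmetic progressions, it does not correlate with any periodic sequence. Sarnak \cite{S} conjectured that the same is true of every sequence $f(T^{n}x)$, where $T$ is a continuous map of zero entropy on a compact metric space, $f$ is continuous, and $x$ is an arbitrary point.

Among homogeneous systems, this was established for circle rotations by Davenport \cite{Dav}, for nilmanifolds by Green and Tao \cite{GT} (see \cite{FFKL} for an approach by joinings), and for horocycle flows by Bourgain, Sarnak and Ziegler \cite{BSZ}. Peckner then proved a common generalization, which is the subject of this paper.

\begin{thm}[Peckner \cite{P}]\label{thm: main}
Suppose that $\Gamma$ is a lattice in a connected real Lie group $G$ and that $u\in G$ is Ad-unipotent. If $x\in\X$ and $f:\X\to\C$ is bounded and continuous, then
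\[
\lim_{N\to\infty}\frac{1}{N}\sum_{n\leq N}\mu(n)f(xu^{n})=0.
\]
\end{thm}

As in \cite{BSZ} and \cite{P}, we study the joining generated by $(xu^{pn},xu^{qn})$ for distinct primes $p,q$. For semisimple $G$ and equidistributed $x$, Peckner shows that this joining is \emph{equal} to the product measure for all but finitely many pairs. His argument, for which we refer to the arXiv version of \cite{P}, uses Ratner's description of joinings, Margulis's commensurator theorem, the arithmetic of tori, and horospherical limit points. He then treats the radical by disintegrating the joining, expanding in Fourier series along the fibers, and inducting on the nilpotency class.

For Theorem \ref{thm: main} it is enough that the joinings \emph{converge} to the product measure, and this is much easier to prove. By the theorem of Mozes and Shah, the support of a limit contains the supports of the approximating joinings, up to small translations. In the semisimple case these supports all pass through the one point $(x,x)$, in directions with different slopes $p/q$, and two such directions force the limit to be everything. In general, the only other possible obstruction is a character. It yields linear equations for the coefficients of two polynomials, and again two slopes rule it out.

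The Mozes--Shah theorem is the one substantial input that is not used in \cite{P}. It is a general statement about unipotent flows and leaves the limit unidentified. We do not recover the exact independence proved in \cite{P}, and we obtain no rate of convergence; see \cite{FKR} for quantitative work on arithmetic quotients of $SL_{2}(\R)$. Using limits of unipotent-invariant measures to equidistribute correspondences is itself an established idea, applied to Hecke correspondences in \cite{EO}.

\subsection{Necessary background}
Three known theorems carry the proof. The first is the criterion of K\'atai \cite{K} and Bourgain--Sarnak--Ziegler \cite[Theorem 2]{BSZ}, in the form recorded in \cite[\S2.2]{ALR}.

\begin{thm}[The disjointness criterion]\label{thm: criterion}
Let $(a_{n})$ be a bounded sequence such that
\[
\limsup_{\substack{p,q\to\infty\\ p\neq q\ \mathrm{prime}}}\ \limsup_{N\to\infty}\left|\frac1N\sum_{n\leq N}a_{pn}\overline{a_{qn}}\right|=0.
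\]
Then $\sum_{n\leq N}\mu(n)a_{n}=o(N)$.
\end{thm}

Throughout, $\Gamma$ is a lattice in a connected Lie group $G$, and ``unipotent'' means Ad-unipotent. Convergence of measures and equidistribution are tested against bounded continuous functions.

A set $Y\subset\X$ is \emph{homogeneous} if it is a closed orbit of a closed subgroup $H$ and carries an $H$-invariant probability measure. Such a set is an embedded submanifold. Its connected components are the $H^{0}$-orbits in it; they have equal mass, so there are finitely many. The right action identifies every tangent space of $Y$ with the Lie algebra of $H$. Hence this Lie algebra and the measure depend only on $Y$, and we denote them by $\Lie(Y)$ and $\nu_{Y}$. We use two elementary remarks, the second of which follows from Sard's theorem.
\begin{itemize}
\item[(H1)] If $Y'\subset Y$ are homogeneous sets of the same dimension, then $Y'$ is a union of components of $Y$.
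\item[(H2)] If $Y,Y'$ are homogeneous, and the map induced by a homomorphism $\rho$ sends $Y$ onto $Y'$ or sends $\nu_{Y}$ to $\nu_{Y'}$, then $d\rho(\Lie(Y))=\Lie(Y')$.
\end{itemize}

\begin{thm}[Ratner, {\cite[Theorems A, B and Corollary A]{R}}]\label{thm: ratner}
Let $U\subset G$ be a cyclic or connected subgroup consisting of unipotent elements, and let $x\in\X$. Then $Y=\overline{xU}$ is homogeneous under a closed subgroup containing $U$, and $U$ is ergodic for $\nu_{Y}$. If $U$ is cyclic or a one-parameter group, the forward orbit of $x$ equidistributes with respect to $\nu_{Y}$.
\end{thm}

\begin{thm}[Mozes--Shah, {\cite[Theorem 1.1]{MS}}]\label{thm: MS}
Let each $C_{j}\subset\X$ be the closure of an orbit of a connected unipotent subgroup, which may depend on $j$. Suppose that $\nu_{C_{j}}$ converges to a probability measure. Then the limit is $\nu_{C}$ for a connected homogeneous set $C$, and there are $g_{j}\to e$ in $G$ such that
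\[
C_{j}\subset Cg_{j}\quad\text{for all large }j.
\]
\end{thm}

The hypothesis in \cite{MS} is that each measure is ergodic for a one-parameter unipotent subgroup. It holds here by Theorem \ref{thm: ratner} and \cite[Lemma 2.3]{MS}.

Section \ref{sec: semisimple} treats dense orbits in semisimple groups. Section \ref{sec: general} deduces the general case, with the help of classical facts about solvable radicals and nilmanifolds that are stated where they are needed.

\section{The semisimple case}\label{sec: semisimple}

Let $G$ be semisimple, possibly trivial. Let $u_{t}=\exp(tv)$ be a one-parameter unipotent subgroup, and let $x$ have dense orbit under it in $X=\X$. For positive integers $p,q$, put
\begin{equation}\label{eq: notation}
z=(x,x),\qquad \omega=(pv,qv),\qquad w_{t}=\exp(t\omega)=(u_{pt},u_{qt}),
\end{equation}
and let $B_{p,q}\subset X\times X$ be the closure of $\{zw_{t}:t\in\R\}$.

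\begin{thm}\label{thm: semisimple}
\begin{enumerate}
\item[(a)] If the ratios $p_{j}/q_{j}$ are pairwise distinct, then $\nu_{B_{p_{j},q_{j}}}\to\nu_{X}\times\nu_{X}$.
\item[(b)] For all $p,q$ and all integers $k\geq1$ and $l$, the sequence $(zw_{kn+l})_{n\geq1}$ equidistributes with respect to $\nu_{B_{p,q}}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm: ratner}, both marginals of $\nu_{B_{p,q}}$ equal $\nu_{X}$. In particular these measures form a tight family.

(a) Write $B_{j}=B_{p_{j},q_{j}}$. It suffices to identify the limit of a convergent subsequence. By Theorem \ref{thm: MS} this limit is $\nu_{C}$, where $C$ is a closed orbit of a closed subgroup $K\subset G\times G$, and $B_{j}\subset Cg_{j}$ with $g_{j}\to e$.

Since $z\in B_{j}$, we have $zg_{j}^{-1}\in C$. Letting $j\to\infty$ gives $z\in C$. The orbit $C=zK$ is embedded, so $zg_{j}^{-1}=zk_{j}$ with $k_{j}\in K$ and $k_{j}\to e$. The stabilizer of $z$ in $G\times G$ is discrete, so $g_{j}^{-1}=k_{j}$ for large $j$. Thus $B_{j}\subset C$.

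Differentiating the orbit of $z$ at $t=0$ now gives $(p_{j}v,q_{j}v)\in\Lie(C)$ for all large $j$. Any two of these vectors span $\R v\oplus\R v$. Therefore $C$ contains the dense set $\{(xu_{s},xu_{t}):s,t\in\R\}$, and $C=X\times X$.

(b) Write $B=B_{p,q}$ and $\fr b=\Lie(B)$. By (H2), both coordinate projections map $\fr b$ onto $\fr g$. They send the radical of $\fr b$ to solvable ideals of $\fr g$, which are zero. So $\fr b$ is semisimple.

Let $D$ be the closure of $\{zw_{kn}:n\in\Z\}$, and let $\fr d=\Lie(D)$. We have $B=D\cdot\{w_{t}:0\leq t\leq k\}$, so $\fr d$ has codimension at most one in $\fr b$. Also, $\fr d$ is invariant under $\Ad w_{k}$, hence under $\ad\omega=k^{-1}\log\Ad w_{k}$, which is a polynomial in $\Ad w_{k}$. If $\omega\notin\fr d$, then $\fr d$ is an ideal of codimension one in the semisimple algebra $\fr b=\fr d+\R\omega$, which is impossible. Hence $\omega\in\fr d$, so $D=B$ and $Dw_{l}=B$. Now apply Theorem \ref{thm: ratner} to the point $zw_{l}$ and the element $w_{k}$.
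\end{proof}

If $f$ has mean zero, Theorem \ref{thm: semisimple} shows that $a_{n}=f(xu_{n})$ satisfies the hypothesis of Theorem \ref{thm: criterion}. For $G=SL_{2}(\R)$, this already recovers the theorem of \cite{BSZ} for every dense horocycle and every lattice.

\section{The general case}\label{sec: general}

\subsection{Reduction to a flow with a dense orbit}
Let $G,\Gamma,u,x,f$ be as in Theorem \ref{thm: main}. We first embed $u$ in a flow by the usual suspension. Passing to the universal cover, we may take $G$ simply connected. The nilpotent derivation $\delta=\log\Ad u$ defines a semidirect product $G'=G\rtimes\{u_{t}\}_{t\in\R}$, in which $u_{t}$ is unipotent and acts on $\fr g$ by $\exp(t\delta)$.

The element $c=u^{-1}u_{1}$ centralizes $G$. Hence $\Gamma'=\Gamma\langle c\rangle$ is a group that meets $G$ in $\Gamma$ and projects onto $\Z\subset\R$. It is therefore a lattice, and $\X$ is a closed fiber of $\Gamma'\backslash G'\to\R/\Z$. On this fiber $u_{1}$ acts as $u$, because $\Gamma'gu_{1}=\Gamma'guc=\Gamma'gu$. We extend $f$ by Tietze's theorem.

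By Theorem \ref{thm: ratner}, the closure of $\{xu_{t}\}$ is itself the quotient of a connected Lie group containing $\{u_{t}\}$ by a lattice. After renaming, we may therefore assume that
\begin{equation}\label{eq: standing}
u=u_{1},\qquad x=\Gamma e,\qquad \{xu_{t}:t\in\R\}\text{ is dense in }X=\X,
\end{equation}
where $u_{t}=\exp(tv)$ is unipotent. Let $R$ be the solvable radical of $G$, with Lie algebra $\fr r$.

\begin{prop}\label{prop: radical}
Under \eqref{eq: standing}, the group $\Gamma R$ is closed, $\Gamma\backslash\Gamma R$ is compact, and $R$ is nilpotent.
\end{prop}

This is known; the nilpotence is a result of Witte Morris that is also used in \cite[\S4]{P}. For completeness we derive it from textbook results in \S\ref{sec: radical}.

It follows that $Z=\Gamma R\backslash G$ is the quotient of the semisimple group $G/R$ by a lattice, and that $\pi:X\to Z$ is proper. We also write $\pi$ for the projection $\fr g\to\fr s=\fr g/\fr r$, and for the maps induced on Cartesian squares. Theorem \ref{thm: semisimple} applies to the point $\pi(x)$, and from now on $B_{p,q}$ denotes the resulting subset of $Z\times Z$. We use the notation \eqref{eq: notation} on $X\times X$.

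\subsection{The components of the joinings}
Consider the homogeneous sets
\[
Y=\overline{\{xu^{n}:n\in\Z\}},\qquad E_{p,q}=\overline{\{zw_{n}:n\in\Z\}}\subset Y\times Y.
\]
Let $H$ be the closed connected subgroup with Lie algebra $\fr h=\Lie(Y)$. It is normalized by $u$, and its orbits in $Y$ are the components of $Y$. Our goal is the following.

\begin{thm}\label{thm: limit}
Let $Y_{1},Y_{2}$ be components of $Y$, and let the ratios $p_{j}/q_{j}$ be pairwise distinct. If $C_{j}$ is a component of $E_{p_{j},q_{j}}$ contained in $Y_{1}\times Y_{2}$, then $\nu_{C_{j}}\to\nu_{Y_{1}}\times\nu_{Y_{2}}$.
\end{thm}

By a \emph{progression} we mean a set $k\Z+l$ with integers $k\geq1$ and $l$. The components of $Y$ are open in $Y$ and are cyclically permuted by $u$. So the $n$ for which $xu^{n}$ lies in a given component form a progression, and these points are dense in that component. The same holds for $E_{p,q}$ and the points $zw_{n}$.

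\begin{lem}\label{lem: components}
Let $C\subset Y_{1}\times Y_{2}$ be a component of $E_{p,q}$. Then:
\begin{enumerate}
\item[(a)] the marginals of $\nu_{C}$ are $\nu_{Y_{1}}$ and $\nu_{Y_{2}}$;
\item[(b)] $\pi_{*}\nu_{C}=\nu_{B_{p,q}}$;
\item[(c)] $C$ is the closure of an orbit of a connected unipotent subgroup of $H\times H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\Z+l$ be the progression belonging to $C$. By Theorem \ref{thm: ratner}, $\nu_{C}$ is the limit distribution of $zw_{kn+l}$. So (b) follows from Theorem \ref{thm: semisimple}(b).

For the same reason, the first marginal of $\nu_{C}$ is $\nu_{Y'}$, where $Y'\subset Y_{1}$ is the closure of $\{xu^{p(kn+l)}:n\in\Z\}$. Finitely many translates of $Y'$ cover $Y$, so $Y'=Y_{1}$ by (H1). The second marginal is handled in the same way, which proves (a).

For (c), let $\fr c=\Lie(C)\subset\fr h\oplus\fr h$, and let $W$ be the connected subgroup with Lie algebra
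\[
\fr w=\fr c\cap\bigl(\R\omega+(\fr r\oplus\fr r)\bigr).
\]
Since $\fr r$ is a nilpotent ideal, the solvable algebra $\R\omega+(\fr r\oplus\fr r)$ is spanned by ad-nilpotent elements of $\fr g\oplus\fr g$. By Lie's theorem it acts by strictly triangular matrices in some complex basis. Thus $W$ is unipotent.

Let $C'\subset C$ be the closure of $zw_{l}W$. It is homogeneous, and $\fr c'=\Lie(C')$ satisfies $\fr w\subset\fr c'\subset\fr c$. By (b) and (H2), $\pi\fr c=\Lie(B_{p,q})$ contains $\pi\omega$, and so $\pi\omega\in\pi\fr w$. Hence $\pi(C')$ contains the whole orbit $\{\pi(zw_{t})\}$. It is closed because $\pi$ is proper, so it equals $B_{p,q}$, and (H2) gives $\pi\fr c'=\pi\fr c$. Moreover $\fr c\cap\ker\pi\subset\fr w\subset\fr c'$. Therefore $\fr c'=\fr c$, and $C'=C$ by (H1).
\end{proof}

\subsection{Passing to the limit}
We need two facts about characters, by which we mean continuous homomorphisms to the circle $S^{1}$.

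\begin{thm}[L. Green, \cite{AGH}]\label{thm: green}
Let $L$ be a connected nilpotent Lie group, $F$ a closed subgroup such that $F\backslash L$ has an invariant probability measure, and $K$ a connected Lie subgroup. If $FK$ is not dense in $L$, then some nontrivial character of $L$ is trivial on both $F$ and $K$.
\end{thm}

Here $F\backslash L$ is a compact nilmanifold \cite[Chapter II]{Rag}. The usual form of Green's theorem says that a flow on it is minimal if the induced flow on its maximal torus factor is. To obtain the form above, note that this torus has countably many nontrivial characters. If none of them is trivial on $K$, then some one-parameter subgroup of $K$ is killed by none of them, and so acts minimally.

\begin{lem}\label{lem: polynomial}
Let $Y_{1}$ be a component of $Y$ and $\chi$ a character of $H$. Suppose that $\phi:Y_{1}\to S^{1}$ satisfies $\phi(yh)=\phi(y)\chi(h)$ for all $y\in Y_{1}$ and $h\in H$. Then there is a real polynomial $P$ such that $\phi(xu^{n})=\exp(2\pi iP(n))$ whenever $xu^{n}\in Y_{1}$.
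\end{lem}

\begin{proof}
Let $m\Z+l$ be the progression belonging to $Y_{1}$. The function $\partial\phi(y)=\phi(yu^{m})/\phi(y)$ satisfies the same hypothesis as $\phi$, for a character with differential $d\chi\circ(\Ad u^{-m}-1)$. Since $u$ is unipotent, some $\partial^{d}\phi$ is constant, and $\partial^{d+1}\phi=1$. Newton's difference formula then gives real numbers $\theta_{0},\dots,\theta_{d}$ with
\[
\phi(xu^{mn+l})=\exp\Bigl(2\pi i\sum_{r=0}^{d}\theta_{r}\binom{n}{r}\Bigr)\qquad(n\in\Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: limit}]
By Lemma \ref{lem: components}(a) the measures $\nu_{C_{j}}$ are tight, so we may assume that they converge. The connected group $A=H\times H$ acts transitively on $Y_{1}\times Y_{2}$, and its stabilizers are lattices. By Lemma \ref{lem: components}(c), Theorem \ref{thm: MS} applies in this space. The limit is thus $\nu_{C}$, where $C=yK$ is a closed orbit of a closed connected subgroup $K\subset A$, and
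\begin{equation}\label{eq: trapped}
C_{j}\subset Cg_{j}\quad\text{with }g_{j}\in A,\text{ for all large }j.
\end{equation}
The marginals of $\nu_{C}$ are $\nu_{Y_{1}}$ and $\nu_{Y_{2}}$. Also $\pi_{*}\nu_{C}=\nu_{Z}\times\nu_{Z}$, by Lemma \ref{lem: components}(b) and Theorem \ref{thm: semisimple}(a). So (H2) shows that $\fr k=\Lie(C)$ projects onto $\fr h$ in each coordinate, and that $\pi\fr k=\fr s\oplus\fr s$. Suppose, for a contradiction, that $C\neq Y_{1}\times Y_{2}$.

\smallskip
\emph{Step 1: $K$ contains a closed normal subgroup $M$ of $A$ with $A/M$ nilpotent.} This parallels the lifting of the Levi factor in \cite[\S4]{P}. The closed subgroup $M_{1}=\{h:(h,e)\in K\}$ is normal in $H$, because $K$ projects onto $H$. Let $\fr m_{1}$ be its Lie algebra.

The map $\pi$ sends $\fr k\cap(\fr g\oplus\fr r)$ onto $\fr s\oplus0$. As $[\fr s,\fr s]=\fr s$, it does the same to every term of the derived series of this algebra. As $\fr r$ is solvable, one of these terms lies in $\fr m_{1}\oplus0$. Hence $\pi\fr m_{1}=\fr s$, so $\fr h=\fr m_{1}+(\fr h\cap\fr r)$ and $H/M_{1}$ is nilpotent. Define $M_{2}$ symmetrically and take $M=M_{1}\times M_{2}$.

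\smallskip
\emph{Step 2: a character is constant on each $C_{j}$.} Let $\Lambda=\Lambda_{1}\times\Lambda_{2}$ be the stabilizer of $y=(y_{1},y_{2})$ in $A$, and let $F=\overline{\Lambda M}$. The set $\Lambda K$ is the preimage of $C$, so it is a proper closed subset of $A$, and it contains $FK$. The space $F\backslash A$ inherits an invariant probability measure from $\Lambda\backslash A$. Theorem \ref{thm: green}, applied in $A/M$, gives a nontrivial character $\chi_{1}\otimes\chi_{2}$ of $A$ that is trivial on $\Lambda$ and on $K$.

The formulas $\phi_{1}(y_{1}h)=\chi_{1}(h)$ and $\phi_{2}(y_{2}h)=\chi_{2}(h)$ define continuous functions on $Y_{1}$ and $Y_{2}$, not both constant. Their tensor product is constant on each $Cg_{j}$. By \eqref{eq: trapped}, it is constant on $C_{j}$ for all large $j$.

\smallskip
\emph{Step 3: two slopes exclude the character.} A similar comparison is made for quasi-discrete spectrum in \cite[\S3]{ALR}. Let $P_{1}(n)=\sum\alpha_{r}n^{r}$ and $P_{2}(n)=\sum\beta_{r}n^{r}$ be the polynomials that Lemma \ref{lem: polynomial} attaches to $\phi_{1}$ and $\phi_{2}$. For large $j$, the polynomial $P_{1}(p_{j}n)+P_{2}(q_{j}n)$ is constant modulo $1$ on the progression belonging to $C_{j}$. By interpolation, its nonconstant coefficients are rational:
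\[
p_{j}^{r}\alpha_{r}+q_{j}^{r}\beta_{r}\in\Q\qquad(r\geq1).
\]
The integer vectors $(p_{j}^{r},q_{j}^{r})$ for two different $j$ are linearly independent. Hence $\alpha_{r},\beta_{r}\in\Q$ for all $r\geq1$. So $\phi_{1}$ takes finitely many values on a dense subset of the connected space $Y_{1}$, and is constant. The same holds for $\phi_{2}$, contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Only the restriction of $f$ to $Y$ matters. On each component of $Y$, subtract from $f$ its mean over that component. This changes $f(xu^{n})$ by a periodic sequence, which does not correlate with $\mu$. So we may assume that all these means vanish. By Theorem \ref{thm: ratner},
\[
I(p,q):=\lim_{N\to\infty}\frac1N\sum_{n\leq N}f(xu^{pn})\overline{f(xu^{qn})}=\int f\otimes\overline{f}\,\mathrm{d}\nu_{E_{p,q}}.
\]
Suppose that $|I(p_{j},q_{j})|\geq\epsilon>0$ for infinitely many pairs of primes $p_{j}\neq q_{j}$. Their ratios are distinct. Each $E_{p_{j},q_{j}}$ has a component $C_{j}$ with $|\int f\otimes\overline{f}\,\mathrm{d}\nu_{C_{j}}|\geq\epsilon$. Infinitely many of the $C_{j}$ lie in one product $Y_{1}\times Y_{2}$ of components of $Y$. Along them, Theorem \ref{thm: limit} gives
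\[
\int f\otimes\overline{f}\,\mathrm{d}\nu_{C_{j}}\longrightarrow\int f\,\mathrm{d}\nu_{Y_{1}}\int\overline{f}\,\mathrm{d}\nu_{Y_{2}}=0,
\]
a contradiction. Thus Theorem \ref{thm: criterion} applies to $a_{n}=f(xu^{n})$.
\end{proof}

\subsection{The radical}\label{sec: radical}
We close with the promised derivation of Proposition \ref{prop: radical}. It uses the following classical facts, valid for any lattice $\Gamma$ in a connected Lie group with radical $R$.
\begin{itemize}
\item[(L1)] The identity component of $\overline{\Gamma R}$ is solvable (Auslander, \cite[8.24]{Rag}).
\item[(L2)] If $\Gamma R$ is closed, then $\Gamma\cap R$ is a cocompact lattice in $R$, and it meets the nilradical of $R$ in a lattice (Mostow, \cite[1.13, 3.1, 3.5]{Rag}).
\item[(L3)] The logarithms of the elements of a lattice in a connected nilpotent Lie group span, over $\Z$, a lattice in its Lie algebra (Malcev, \cite[2.12]{Rag}).
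\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop: radical}]
We first check a form of Borel density: every $\Ad\Gamma$-invariant subspace $V\subset\fr g_{\C}$ is $\Ad G$-invariant. The map $\Gamma g\mapsto\Ad(g^{-1})V$ from $X$ to the Grassmannian is continuous. Along $xu_{t}$ its Pl\"ucker coordinates are polynomials in $t$, so it has a limit as $t\to+\infty$. Every tail of this orbit is dense, by equidistribution, so the map is constant.

In particular, the Lie algebra of $\overline{\Gamma R}$ is an ideal. By (L1) it equals $\fr r$. Thus $\Gamma R$ is closed, and $\Gamma\backslash\Gamma R$ is compact by (L2).

By (L2) and (L3), $\Gamma$ acts on the nilradical $\fr n$ of $\fr r$ by integer matrices in a suitable basis. Let $\psi_{1},\dots,\psi_{k}:G\to\C^{*}$ be the determinants of $\Ad$ on the composition factors of $\fr n_{\C}$, and put $Q_{g}(T)=\prod_{i}(T-\psi_{i}(g))$. By Borel density these are also the composition factors for $\Gamma$. So for $\gamma\in\Gamma$, the Jordan--H\"older theorem shows that every field automorphism of $\C$ permutes the algebraic integers $\psi_{i}(\gamma)$. Hence $Q_{\gamma u_{t}}=Q_{\gamma}\in\Z[T]$.

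The elements $\gamma u_{t}$ are dense in the connected group $G$, so $Q_{g}$ is independent of $g$, and every $\psi_{i}$ is trivial. By Lie's theorem, $\fr r$ acts on each composition factor by scalars, and these must now be zero. So $\fr r$ acts nilpotently on $\fr n\supset[\fr r,\fr r]$, and is nilpotent by Engel's theorem.
\end{proof}

\end{document}
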